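\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\title{Contraction for extremal shocks up to a shift:\\ unbounded solutions and the optimal hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\mV}{\mathcal V}
\newcommand{\mU}{\mathcal U}
\newcommand{\mD}{\mathcal D}
\newcommand{\mL}{\mathcal L}
\newcommand{\mC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\begin{document}
\maketitle

\noindent{\bf Abstract:}
Vasseur proved that a weighted relative entropy contracts, up to a shift, around extremal shocks, for bounded entropic solutions with strong traces. We extend this theorem to unbounded solutions of finite relative entropy with traces in the mean. The shift is controlled by constants depending only on the shock and the weight. The hypotheses on the shock curves are replaced by a weaker condition, which is necessary and sufficient for our estimate. We also show that the Liu and Lopatinski conditions cannot replace it. For three or more equations, when its infinitesimal form fails, an arbitrarily $C^1$-small change of the flux makes the shock non-unique among piecewise continuous entropic solutions.

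\section{Introduction}

This article concerns the stability of a shock $(U_L,U_R,\sigma)$ of a system of $n$ conservation laws with a convex entropy:
\begin{equation}\label{system}
\dt U+\dx A(U)=0,\qquad \dt\eta(U)+\dx G(U)\le0 .
\end{equation}
Let $S(x)=U_L$ for $x<0$ and $S(x)=U_R$ for $x>0$. For convex scalar laws, Leger \cite{Leger} showed that the $L^2$ distance to a suitable translate of $S$ does not increase. Leger and Vasseur \cite{LV} obtained stability up to a shift for extremal shocks of systems. Vasseur \cite[Theorem 2.1]{V} then found a weight $a>0$ such that
\begin{equation}\label{Ea}
E_a(t)=\int_{-\infty}^{x(t)}\eta(U(t,x)|U_L)\,dx+a\int_{x(t)}^\infty\eta(U(t,x)|U_R)\,dx
\end{equation}
is non-increasing for some shift $x(t)$. Here $\eta(\cdot|\cdot)$ is the relative entropy.

That theorem has three kinds of assumptions. The solution is bounded, and the estimates on $x(t)$ depend on the bound. The solution has traces along Lipschitz curves, attained uniformly in the transverse variable. The system satisfies hypotheses (H1)--(H3), which include the growth of the relative entropy along entire shock curves. We remove the boundedness, take the traces in the mean, and find the optimal hypothesis on the system. Write $P(U)=((U,\eta(U)),(A(U),G(U)))$.

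\begin{defi}\label{trace}
A Lipschitz graph in the direction $\nu\in\R^2\setminus\{0\}$ is a curve $\gamma(\theta)=y_0+\theta e+g(\theta)\nu$ in $(0,T)\times\R$, where $\theta$ ranges over a compact interval $I$, $g$ is Lipschitz, and $e$ is not parallel to $\nu$. We say that $U$ has traces in the direction $\nu$ if for every such curve there are states $U_\pm(\theta)$ with $P(U_\pm)\in L^1(I)$ and
$$
\lim_{\delta\to0}\frac1\delta\int_0^\delta\!\!\int_I|P(U(\gamma(\theta)\pm\tau\nu))-P(U_\pm(\theta))|\,d\theta\,d\tau=0 .
$$
We say that $U$ has the trace property if it has traces in every direction, or if it is bounded and has traces in the direction $(0,1)$.
\end{defi}

For bounded solutions this follows from the strong trace property of \cite{LV,V}. Unbounded solutions may have no finite speed of propagation, which is why all directions are used. These are the traces that $P(U)$ has when it is in $BV_{loc}$, provided that its one-sided limits lie in the range of $P$.

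\medskip
The theory has developed in several directions since \cite{V}. Kang and Vasseur \cite{KV} gave a necessary criterion and a sufficient criterion for contraction with a given weight. Krupa \cite{K1} and Golding, Krupa and Vasseur \cite{GKV} obtained $L^2$ control of $x'-\sigma$. Cheng \cite{Cheng} treated fields which are not genuinely nonlinear, and Faile \cite{Faile} gave local criteria for small shocks. These works deal with bounded solutions with strong traces. Stability without an $L^\infty$ bound is known for inviscid limits of the barotropic Navier--Stokes equations; see \cite{KV2}.

Krupa \cite{K2} showed that uniqueness can fail when no trace condition is imposed, and asked whether a weaker condition than that of \cite{LV} suffices. Lorent and Peng \cite{LP} constructed non-unique bounded entropic solutions of the genuinely nonlinear $p$-system. Chen, Vasseur and Yu \cite{CVY} constructed non-unique continuous weak solutions, without an entropy inequality.

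\medskip
For gas dynamics our result reads as follows. Neither vacuum nor unbounded densities and velocities are excluded.

\begin{theo}\label{Euler}
Consider an entropic shock of the isentropic Euler system with pressure $\rho^\gamma$, or of the full Euler system for a polytropic gas, with $\gamma>1$. There are $a,C>0$, depending only on $\gamma$ and the shock, with the following property. Let $U$ be a solution in the sense of Section~\ref{frame}, with the trace property, and let $E_0=\int\eta(U_0|S)\,dx$. Then there is a shift for which $E_a$ is non-increasing, and for almost every $t$
\begin{equation}\label{universal}
|x(t)-\sigma t|+\int_\R\eta(U(t,x)|S(x-\sigma t))\,dx\le C\big(\sqrt{tE_0}+E_0\big).
\end{equation}
In particular, the shock is the only such solution with $U_0=S$.
\end{theo}

Texier and Zumbrun \cite{TZ} proved that the hypotheses of \cite{LV} imply the Lopatinski condition. Barker, Freist\"uhler and Zumbrun \cite{BFZ} showed that a convex entropy alone does not. One might hope that every extremal shock satisfying the Liu and Lopatinski conditions is at least unique among solutions with strong traces. Theorem~\ref{sharp} shows that this is false.

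\section{Presentation of the results}

\subsection{General framework}\label{frame}

The functions $A,\eta,G$ are $C^2$ on an open convex set $\mV\subset\R^n$, with $H=D^2\eta>0$ and $\nabla G=\nabla\eta\,A'$. Hence $HA'$ is symmetric, and $A'$ has real eigenvalues $\lambda_1\le\dots\le\lambda_n$. To include the vacuum, we let the states range over a convex Borel set $\mU$ with $\mV\subset\mU\subset\overline\mV$. On $\mU$ we only ask that $\eta$ be convex and $A,G$ be Borel. For $U\in\mU$ and $V\in\mV$ let
\begin{align*}
\eta(U|V)&=\eta(U)-\eta(V)-\nabla\eta(V)\cdot(U-V),\\
F(U,V)&=G(U)-G(V)-\nabla\eta(V)\cdot(A(U)-A(V)).
\end{align*}
For $*\in\{L,R\}$ we write $\eta_*=\eta(\cdot|U_*)$, $F_*=F(\cdot,U_*)$, and
$$f_*(U,s)=F_*(U)-s\,\eta_*(U).$$
An entropic discontinuity is a triple $(U,V,s)$ with $U\ne V$ and
\begin{equation}\label{RH}
A(V)-A(U)=s(V-U),\qquad \E:=s(\eta(V)-\eta(U))-G(V)+G(U)\ge0 .
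\end{equation}
It satisfies $f_*(V,s)=f_*(U,s)-\E$. We fix an entropic discontinuity $(U_L,U_R,\sigma)$ with states in $\mV$, and call $\E_0$ its dissipation. We assume that
$$\sigma<\lambda:=\lambda_1(U_L).$$
The results for $n$-shocks follow by the change $x\to-x$, with $a$ replaced by $1/a$.

A \emph{solution} is a measurable map $U:(0,T)\times\R\to\mU$, $T\le\infty$, with $P(U)\in L^1_{loc}([0,T)\times\R)$. It satisfies \eqref{system} in the sense of distributions on $[0,T)\times\R$, with an initial value $U_0$ such that $\int\eta(U_0|S)\,dx<\infty$. We also require that no entropy enters from infinity:
\begin{equation}\label{influx}
\liminf_{R\to\infty}\int_0^{T'}\!\!\int_{R<|x|<R+1}|F(U,S(x))|\,dx\,dt=0\qquad\text{for all }T'<T .
\end{equation}
Every solution satisfies $\dt\eta_*(U)+\dx F_*(U)\le0$.

A solution is \emph{bounded} if it takes values in a compact set $\mU_K\subset\mU$ on which $P$ is continuous. In that case $|F_*|\le C_K\eta_*$, and \eqref{influx} is automatic by finite speed of propagation.

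\subsection{Hypotheses on the system}

Let $\omega(y)=\sqrt{1+y^2}-1$. This function is convex, comparable to $\min(|y|,y^2)$, and $|\omega'|<1$. Our hypothesis (H) has two parts.
\begin{itemize}
\item[(Ha)] $f_R(U_L,\lambda)<0$.
\item[(Hb)] There are $c,C>0$ and a neighborhood $B$ of $U_L$ such that
$$f_R(V,s)\le C|U-U_L|^2-c\,\omega(s-\sigma)$$
for every entropic discontinuity $(U,V,s)$ with $U\in B$ and $s<\lambda$.
\end{itemize}
For comparison, here are the hypotheses of \cite{V}, imposed for all $U$ near $U_L$.
\begin{itemize}
\item[(H1)] There is a Hugoniot curve $S_U(\tau)$, $0\le\tau<\tau_U$, issued from $U$, with speed $\sigma_U(\tau)$. Both are $C^1$ in $(U,\tau)$, and $\tau_U$ is Lipschitz or infinite. Moreover (a) $\sigma_U(0)=\lambda_1(U)$ and $\sigma_U'<0$; (b) $\frac d{d\tau}\eta(U|S_U(\tau))>0$ for $\tau>0$.
\item[(H2)] Entropic discontinuities with right state $U$ have speed at least $\lambda_1(U)$.
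\item[(H3)] Those with left state $U$ and speed less than $\lambda_1(U)$ lie on the curve $S_U$.
\end{itemize}

\noindent{\bf Remarks}
\begin{itemize}
\item (H1) and (H3) imply (H), by Lemma~\ref{old}. Hypothesis (H2) is not needed.
\item For $U=U_L$, (Hb) reads $\E\ge\E_0+(\sigma-s)\eta(U_L|U_R)+c\,\omega(s-\sigma)$. So the dissipation, as a function of the speed, has to lie above its tangent at $\sigma$. Hypothesis (H1)(b) asks this function to be convex everywhere.
\item Suppose that $\sigma$ is not an eigenvalue of $A'(U_R)$. With $[U]=U_R-U_L$, set
$$\kappa=[U]\cdot H(U_R)\,(A'(U_R)-\sigma)^{-1}[U].$$
The infinitesimal form of (Hb) is $\kappa<0$; see \eqref{kappa}. Under (H1)(a), the derivative in (H1)(b) at the state $U_R$ equals $\sigma_{U_L}'\kappa$.
\end{itemize}

\subsection{Statement of the results}

Let $x$ be a function of locally bounded variation with $x(0)=0$. Take the length of the graph of $t'\mapsto x(t')-\sigma t'$ over $[0,t]$, with its jumps filled in, and subtract $t$. We call the result $\Lambda(t)$. If $x$ is Lipschitz, then $\Lambda(t)=\int_0^t\omega(x'-\sigma)$. Monotonicity in time is understood after removing a null set of positive times.

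\begin{theo}\label{main}
Assume (H). There are $c_1>0$ and $a^*\in(0,1)$, depending only on the system and the shock, such that the following holds for $0<a<a^*$. For every solution with the trace property there is a shift $x\in BV_{loc}([0,T))$, with $x(0)=0$, such that
\begin{equation}\label{contraction}
E_a(t)+c_1a\,\Lambda(t)\quad\text{is non-increasing on }[0,T).
\end{equation}
Estimate \eqref{universal} holds with $C$ independent of the solution. If the solution is bounded, $x$ can be chosen with $|x'|\le C_K$.

Conversely, suppose that $A,\eta$ are smooth and that no entropic discontinuity joins $\mV$ to $\mU\setminus\mV$. If this conclusion holds for bounded solutions, then (H) holds.
\end{theo}

For bounded solutions, $\omega(x'-\sigma)\ge c_K|x'-\sigma|^2$, and $\eta_*(U)$ is comparable to $|U-U_*|^2$. So Theorem~\ref{main} contains all the estimates of \cite[Theorem 2.1]{V}. The Euler systems satisfy (H1) and (H3) (see \cite{LV,V}), so it also contains Theorem~\ref{Euler}.

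\medskip
The next result concerns uniqueness itself. A \emph{perturbation} of $A$ is a smooth flux which admits $\eta$ as an entropy, and equals $A$ at $U_R$ and outside a fixed small neighborhood of $U_R$. A solution is \emph{$\delta$-close} if it has the trace property and $|U(t,x)-S(x-X(t))|\le\delta$ for some Lipschitz $X$ with $X(0)=0$. The Lopatinski condition states that $[U]$ is not in the span of the eigenvectors of $A'(U_R)$ with eigenvalue larger than $\sigma$.

\begin{theo}\label{sharp}
Let $n\ge3$ and let $A,\eta$ be smooth. Assume that $\lambda_1(U_R)<\sigma<\lambda_2(U_R)$ and $\E_0>0$.
\begin{itemize}
\item[(i)] If $\kappa<0$, then for every perturbation close enough to $A$ in $C^1$, and for $\delta$ small, the shock is the only $\delta$-close solution with initial value $S$.
\item[(ii)] If $\kappa\ge0$, there are perturbations arbitrarily close to $A$ in $C^1$ with the following properties. The system is strictly hyperbolic and genuinely nonlinear near $U_R$, and the shock satisfies the Lopatinski condition. For every $\delta>0$ there are infinitely many global $\delta$-close solutions with initial value $S$. For $t>0$ each of them is continuous except for jumps across at most $n$ smooth curves. In particular, each has the strong trace property of \cite{V}.
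\end{itemize}
\end{theo}

We do not know whether (ii) holds for $n=2$. We also make no claim of non-uniqueness for the unperturbed flux.

\medskip\noindent{\bf Example.}
Take $\eta=|U|^2/2$, $A(U)=(5u_1-5u_1^2+u_2,\ u_1,\ 0)$ and $U_L=0$. The jumps from $U$ with speed $s<0$ are
$$V-U=\tau(1,1/s,0),\qquad s-1/s=5-10u_1-5\tau ,$$
and they are entropic exactly when $\tau>0$. This gives (H1)(a), (H2) and (H3). For $U_R=(1,-1,0)$ and $\sigma=-1$ one finds $\kappa=1/5$. So (H1)(b) fails, and the hypotheses of \cite{V} hold for no $1$-shock issued from $0$. Still, the weak $1$-shocks from $0$ satisfy (H); see the comment after Lemma~\ref{old}.

Theorem~\ref{sharp}(ii) applies to the shock with $\sigma=-1$. A $C^1$-small perturbation only displaces the part of the shock curves near $U_R$, which remains parametrized by the speed. It therefore preserves (H1)(a), (H2) and (H3). Hence these three hypotheses, together with the Lopatinski condition, do not imply uniqueness.

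\subsection{Main ideas of the proof}

In \cite{V} the shift solves a differential inclusion whose right-hand side is bounded in terms of $\|U\|_\infty$. Here we regard \eqref{Ea} as a lower semicontinuous function $\Psi$ of the point $(t,x(t))$, and we descend along $\Psi$, in the spirit of Ekeland's principle \cite{Ek}. If the descent fails, it fails on a set of positive length of a single Lipschitz curve. On that curve the traces exist, and algebraic inequalities give a contradiction.

For Theorem~\ref{sharp}(ii), we let the speed of the shock oscillate. When $\kappa>0$, this sends relative entropy to the right at a positive mean rate. We store it in a thin wedge, as in the fan subsolutions of \cite{CDK}. The wedge is then filled with a continuous solution by means of Nash--Kuiper corrugations \cite{Nash,Kuiper}. Thin neighborhoods with the $3/2$ scaling used below also appear, for the $p$-system, in \cite{LP}.

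Section 3 contains the algebraic inequalities, and Section 4 the descent. Sections 5 and 6 prove the two theorems.

\section{Construction of the pseudo-norm}

The first lemma reorganizes the computations of \cite[Section 3]{V}.

\begin{lemm}\label{old}
Hypotheses (H1) and (H3) imply (H).
\end{lemm}
\begin{proof}
Parametrize $S_U$ by the speed, as $V(U,s)$, and set $g(U,s)=f_R(V(U,s),s)$. Lax's formula \cite[Lemma 3]{V} states that $\E=\int_s^{\lambda_1(U)}\eta(U|V(U,s'))\,ds'$. Hence
$$\partial_sg(U,s)=\eta(U|V(U,s))-\eta(U|U_R).$$
This function vanishes at $(U_L,\sigma)$ and is $C^1$ nearby. By (H1)(b), $\partial_s^2g(U_L,\sigma)<0$. Also, for each small $\delta$ there is $c_\delta>0$ such that, for $U$ close enough to $U_L$,
\begin{equation}\label{slope}
\operatorname{sign}(s-\sigma)\,\partial_sg(U,s)\le-c_\delta\qquad\text{when }|s-\sigma|\ge\delta .
\end{equation}
Since $g(U_L,\sigma)=0$, we get $g(U_L,\lambda)<0$, which is (Ha).

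Next, $g(U,\sigma)=O(|V(U,\sigma)-U_R|^2)=O(|U-U_L|^2)$ and $\partial_sg(U,\sigma)=O(|U-U_L|)$. Taylor's formula and Young's inequality give $g\le C|U-U_L|^2-c|s-\sigma|^2$ for $|s-\sigma|\le\delta$. With \eqref{slope}, this proves (Hb) on the curve $S_U$. By (H3), the remaining discontinuities have $\lambda_1(U)\le s<\lambda$. For them $f_R(V,s)\le f_R(U,s)\le-c$ by (Ha), if $B$ is small.
\end{proof}

The proof uses (H1)(b) only through $\partial_s^2g(U_L,\sigma)<0$ and \eqref{slope}. In the Example, $\eta(U|S_U(\tau))$ has positive derivative for small $\tau>0$, and it is at least $\tau^2/2$ for all $\tau$. So both properties hold for weak shocks.

\begin{lemm}\label{ball}
Assume (Ha). There are $v\in(\sigma,\lambda)$ and $\beta>0$ such that, for every small closed ball $B_0$ centered at $U_L$,
$$f_L(U,s)\ge\beta|U-U_L|^2,\qquad f_R(U,v)\le-\beta\qquad(U\in B_0,\ s\le v).$$
For such a ball there is $k_0>0$ such that $\eta_L-a\eta_R\ge k_0$ on $\mU\setminus B_0$ for all small $a$.
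\end{lemm}
\begin{proof}
Choose $v\in(\sigma,\lambda)$ with $f_R(U_L,v)<0$. The second inequality follows by continuity. The function $f_L(\cdot,v)$ vanishes with its gradient at $U_L$, and its Hessian there is $H(A'-v)>0$. Since $f_L$ is non-increasing in $s$, the first inequality follows. Outside $B_0$, convexity gives $\eta_L\ge c(1+|U|)$. As $\eta_R-\eta_L$ is affine, $\eta_R\le C\eta_L$ there. This gives the last claim.
\end{proof}

For a vector $w=(w_t,w_x)$ define
\begin{align*}
\mD(U,V;w)&=w_x\eta_L(U)-w_tF_L(U)+a\big(w_tF_R(V)-w_x\eta_R(V)\big),\\
\mL(w)&=c_1a\Big(\sqrt{w_t^2+(w_x-\sigma w_t)^2}-w_t\Big).
\end{align*}
The function $\mL$ is sublinear, and $\mL(1,s)=c_1a\,\omega(s-\sigma)$. We use the directions
$$\nu_+=(1,v),\qquad\nu_-=\begin{cases}(0,-1)&\text{for general solutions,}\\(1,-M)&\text{for bounded solutions.}\end{cases}$$

\begin{prop}\label{algebra}
Assume (H). There are $B_0$, $c_1$, $a^*$ such that for $0<a<a^*$:
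\begin{itemize}
\item[(i)] $\mD(U,U;\nu_+)+\mL(\nu_+)\le0$ for $U\in B_0$;
\item[(ii)] $\mD(U,U;\nu_-)+\mL(\nu_-)\le0$ for $U\notin B_0$;
\item[(iii)] $\mD(U,V;(1,s))+\mL(1,s)\le0$ for every entropic discontinuity with $U\in B_0$ and $s\le v$.
\end{itemize}
In the bounded case, (ii) is asserted for $U\in\mU_K$, with $M>|v|$ depending on $\mU_K$.
\end{prop}
\begin{proof}
Take $B_0\subset B$ as in Lemma~\ref{ball}. Take $c_1\le c$ with $c_1\omega(v-\sigma)\le\beta$. Take $a^*<1$ small enough for Lemma~\ref{ball}, with $Ca^*\le\beta$ and $c_1a^*\le k_0/2$.

The expression in (i) is at most $-a\beta+c_1a\omega(v-\sigma)\le0$. The one in (iii) is at most $(aC-\beta)|U-U_L|^2\le0$. The one in (ii) is at most $-k_0+c_1a\le0$ in the general case. In the bounded case it is at most $C_K-Mk_0+c_1a(M+|\sigma|)$, which is negative for $M$ large.
\end{proof}

\section{Construction of the drift}

Fix a solution $U$ with the trace property, and set
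$$\Phi_L(t,x)=\int_{-\infty}^x\eta_L(U(t,x'))\,dx',\quad\Phi_R(t,x)=\int_x^\infty\eta_R(U(t,x'))\,dx',\quad\Psi=\Phi_L+a\Phi_R .$$
We call a function \emph{continuous from the future} if, at each point $(t,x)$, its restriction to $\{t'\ge t\}$ is continuous.

\begin{lemm}\label{potential}
After a modification on a null set of positive times, $\Phi_L$ and $\Phi_R$ are locally bounded, lower semicontinuous, and continuous from the future on $(0,T)\times\R$. They are continuous at every point whose time is outside a countable set. Moreover $\limsup_{t\to0}\Phi_*(t,0)\le\Phi_*(0,0)$, and in the sense of distributions
\begin{equation}\label{grad}
\dx\Phi_L=\eta_L,\quad\dt\Phi_L\le-F_L,\qquad\dx\Phi_R=-\eta_R,\quad\dt\Phi_R\le F_R .
\end{equation}
\end{lemm}
\begin{proof}
We treat $\Phi_L$. Let $\phi\ge0$ be Lipschitz with compact support. The function $\int\phi\,\eta_L(U(t))-\int_0^t\!\int\phi'F_L$ is essentially non-increasing and is at most its initial value. Taking right limits, we obtain measures $\mu_t\ge0$ for $t>0$. They equal $\eta_L(U(t))dx$ for almost every $t$, are weakly right-continuous, and are weakly continuous outside a countable set. With $\mu_0=\eta_L(U_0)dx$,
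\begin{equation}\label{mut}
\mu_t(\phi)\le\mu_{t'}(\phi)+\int_{t'}^t\!\int\phi'F_L(U),\qquad0\le t'<t .
\end{equation}
By \eqref{influx}, this extends to $\phi$ constant near $-\infty$. Choosing $\phi=1$ on $(-\infty,-R-1)$ and $\phi=0$ on $(-R,\infty)$, we see that $\mu_t((-\infty,x))\to0$ as $x\to-\infty$, uniformly for $t\le T'$.

The measures have no atoms. Indeed, take $\phi=(1-|x-x_0|/\delta)_+$ in \eqref{mut}, and let $\delta\to0$ using the traces on the line $x=x_0$. For almost every $t'\in(0,t)$ we get
$$\mu_t(\{x_0\})\le\int_{t'}^t|F_L(U_-)|+|F_L(U_+)| ,$$
and the right-hand side tends to $0$ as $t'\to t$.

Set $\Phi_L(t,x)=\mu_t((-\infty,x))$. The continuity statements follow from the weak continuity, the uniform decay at $-\infty$, and the absence of atoms. By \eqref{mut}, $t\mapsto\mu_t(\phi)$ is lower semicontinuous, and hence so is $\Phi_L$. The last two statements follow from \eqref{mut} with non-increasing $\phi$.
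\end{proof}

Let $\mC$ be the closed convex cone spanned by $\nu_\pm$, and let $\nu=\nu_+-\nu_-$. A Lipschitz curve $\gamma(\theta)=(t(\theta),x(\theta))$ is \emph{admissible} if $\gamma'=p\nu_++(1-p)\nu_-$ with $0\le p(\theta)\le1$. It is then a Lipschitz graph in the direction $\nu$. Note that $\nu_+$, $\nu_-$ and $\nu$ have non-negative time components.

\begin{lemm}\label{derivative}
Let $\gamma$ be an admissible curve in $(0,T)\times\R$, with traces $U_\pm$.
\begin{itemize}
\item[(a)] For all $\theta_1<\theta_2$,
$$\Psi(\gamma(\theta_2))-\Psi(\gamma(\theta_1))\le\int_{\theta_1}^{\theta_2}\mD(U_+,U_+;\gamma')\,d\theta .$$
If $\Phi_L$ is continuous at $\gamma(\theta_1)$, the same holds with $\mD(U_-,U_+;\gamma')$.
\item[(b)] For each sign, and almost every $\theta$ with $\gamma'(\theta)\ne\nu_\pm$,
$$\liminf_{\delta\downarrow0}\frac{\Psi(\gamma(\theta)+\delta\nu_\pm)-\Psi(\gamma(\theta))}\delta\le\mD(U_\pm,U_\pm;\nu_\pm).$$
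\item[(c)] For almost every $\theta$ with $t'(\theta)>0$, the triple $(U_-,U_+,x'/t')$ satisfies \eqref{RH}.
\end{itemize}
\end{lemm}
\begin{proof}
Mollify \eqref{grad} with kernels which only use later times. The mollified potentials converge everywhere and are locally bounded.

(a) Integrate the mollified relations along $\gamma+\tau\nu$ and average over $\tau\in(0,\delta)$. Remove the mollification, then let $\delta\to0$. Continuity from the future and Definition~\ref{trace} give the first claim. For the second, use the curves $\gamma-\tau\nu$ for $\Phi_L$, with continuity at $\gamma(\theta_1)$ and lower semicontinuity at $\gamma(\theta_2)$.

(b) The same mollification shows that on almost every line parallel to $\nu_\pm$,
$$\Psi(y+\delta\nu_\pm)-\Psi(y)\le\int_0^\delta\mD(U,U;\nu_\pm)(y+\tau\nu_\pm)\,d\tau$$
for all $y$ and $\delta$. The derivative of a Lipschitz function vanishes almost everywhere on the preimage of a null set. So this applies to $y=\gamma(\theta)$ for almost every $\theta$ with $\gamma'(\theta)\neq\nu_\pm$.

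Put $j_+=1-p$ and $j_-=p$. Then $\gamma(\theta)+\tau\nu_\pm=\gamma(\theta+\tau)\pm\tau'\nu$, where $\tau'=\int_\theta^{\theta+\tau}j_\pm\in[0,\tau]$. For fixed $\theta+\tau$, the map $\tau\mapsto\tau'$ is monotone with derivative $j_\pm(\theta)$. Definition~\ref{trace} therefore gives, on compact subintervals of the interior of $I$,
$$\int j_\pm(\theta)\,\frac1\delta\int_0^\delta|P(U(\gamma(\theta)+\tau\nu_\pm))-P(U_\pm(\theta+\tau))|\,d\tau\,d\theta\to0 .$$
By continuity of translations in $L^1$, we may replace $U_\pm(\theta+\tau)$ by $U_\pm(\theta)$. Along a sequence $\delta\to0$ the convergence holds for almost every $\theta$. This proves (b).

(c) Test \eqref{system} with the function equal to $\phi(\theta)(1-|\tau|/\delta)_+$ at the point $\gamma(\theta)+\tau\nu$, and let $\delta\to0$.
\end{proof}

The main step is the following.

\begin{prop}\label{step}
Assume (H). Let $y_0=(t_0,x_0)$ and $d>0$, with $0<t_0<t_0+d<T$. There is a point $y=y_0+d(p\nu_++(1-p)\nu_-)$, $0\le p\le1$, such that
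$$\Psi(y)+\mL(y-y_0)\le\Psi(y_0).$$
\end{prop}
\begin{proof}
Let $|\cdot|_{\mC}$ be the linear form equal to $1$ on both $\nu_\pm$. Let $\Delta$ be the triangle of points $y\in y_0+\mC$ with $|y-y_0|_\mC\le d$. By compactness and lower semicontinuity, it suffices to prove the claim with $\mL_\eps=\mL-\eps|\cdot|_\mC$ in place of $\mL$, for every $\eps>0$. Suppose that it fails, and fix $\ell_*$ with
\begin{equation}\label{gap}
\Psi(y_0)<\ell_*<\min\{\Psi(y)+\mL_\eps(y-y_0):y\in\Delta,\ |y-y_0|_\mC=d\}.
\end{equation}
Call $y\in\Delta$ \emph{blocked} if $\Psi(y+w)+\mL_\eps(w)\ge\Psi(y)$ for all small $w\in\mC$.

\medskip\noindent{\bf Step 1: a curve through blocked points.}
Divide $[\Psi(y_0),\ell_*]$ into $k$ equal parts, with endpoints $\ell_0<\dots<\ell_k$. Set $b_0=0$. For $j=1,\dots,k$, let $y_j$ maximize $|y-y_0|_\mC$ on the set
$$\{y\in\Delta\cap(y_{j-1}+\mC):\ \Psi(y)+b_{j-1}+\mL_\eps(y-y_{j-1})\le\ell_j\},$$
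and put $b_j=b_{j-1}+\mL_\eps(y_j-y_{j-1})$. This set is compact and contains $y_{j-1}$. By maximality and the subadditivity of $\mL_\eps$,
\begin{equation}\label{levels}
\Psi(y_j)+b_j\le\ell_j<\Psi(y)+b_j+\mL_\eps(y-y_j)\quad\text{for }y\in\Delta\cap(y_j+\mC),\ y\ne y_j .
\end{equation}
Let $\gamma_k$ be the admissible polygon through the $y_j$, extended by a segment to the parameter interval $[0,d]$. Let $\theta_k(\ell)=|y_j-y_0|_\mC$ for $\ell_{j-1}<\ell\le\ell_j$. By the theorems of Ascoli and Helly, along a subsequence,
$$\gamma_k\to\gamma\quad\text{and}\quad\int_0^\theta\mL_\eps(\gamma_k')\to b(\theta)\quad\text{uniformly},\qquad\theta_k(\ell)\to\theta(\ell)\quad\text{pointwise}.$$
Here $\gamma$ is admissible, $b$ is Lipschitz, and $\theta(\cdot)$ is non-decreasing.

Write $y_\ell=\gamma(\theta(\ell))$. Lower semicontinuity gives $\Psi(y_\ell)+b(\theta(\ell))\le\ell$. Since $b(\theta)\ge\mL_\eps(\gamma(\theta)-y_0)$, \eqref{gap} shows that $\theta(\ell)<d$. For a fixed $y\in\Delta$ in the interior of $y_\ell+\mC$, \eqref{levels} gives
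$$\ell\le\Psi(y)+b(\theta(\ell))+\mL_\eps(y-y_\ell).$$
By continuity from the future, this extends to all $y\in y_\ell+\mC$ near $y_\ell$, including $y_\ell$ itself. Hence $y_\ell$ is blocked and $\Psi(y_\ell)+b(\theta(\ell))=\ell$.

\medskip\noindent{\bf Step 2: the blocked points have positive length.}
By Lemma~\ref{derivative}(a) there is $g\in L^1(0,d)$, $g\ge0$, with
$$\ell'-\ell\le\int_{\theta(\ell)}^{\theta(\ell')}g\qquad\text{for }\ell<\ell' .$$
If the range of $\theta(\cdot)$ were a null set, we could cover it by intervals $I_i$ with $\sum\int_{I_i}g<\ell_*-\Psi(y_0)$. The preimage of $I_i$ has diameter at most $\int_{I_i}g$. These preimages cover $(\Psi(y_0),\ell_*]$, a contradiction.

\medskip\noindent{\bf Step 3: conclusion.}
We may therefore choose $\theta$ such that $\gamma(\theta)$ is blocked, (b) and (c) of Lemma~\ref{derivative} hold, and $\theta$ is a Lebesgue point of $\gamma'$ and of the integrands in (a). We may also assume that $\Phi_L$ is continuous at $\gamma(\theta)$ if $t'(\theta)>0$, because $t'=0$ almost everywhere on the preimage of a countable set. Since $\gamma(\theta)$ is blocked, (a) gives
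\begin{equation}\label{along}
\mD(U_+,U_+;\gamma')+\mL(\gamma')\ge\eps,\qquad \mD(U_-,U_+;\gamma')+\mL(\gamma')\ge\eps\ \text{ if }t'>0 .
\end{equation}
We also have $\mD(U_+,U_+;\nu_+)+\mL(\nu_+)\ge\eps$, by \eqref{along} if $\gamma'=\nu_+$ and by (b) otherwise. So $U_+\notin B_0$, by Proposition~\ref{algebra}(i).

If $\gamma'=\nu_-$, then \eqref{along} contradicts Proposition~\ref{algebra}(ii). Otherwise $t'>0$, and (b) gives $\mD(U_-,U_-;\nu_-)+\mL(\nu_-)\ge\eps$, so that $U_-\in B_0$. By (c), $(U_-,U_+,x'/t')$ is an entropic discontinuity with speed at most $v$. Now \eqref{along} contradicts Proposition~\ref{algebra}(iii).
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent{\bf Step 1: the contraction.}
Start from $(1/k,0)$ and apply Proposition~\ref{step} repeatedly with $d=1/k$, as long as $t+d<T$. We obtain an admissible polygon $\gamma_k$, along whose vertices $\Psi+\int\mL(\gamma_k')$ is non-increasing. On $\mC$ we have $|w|_\mC\le C(w_t+\mL(w))$. Also $\Psi\ge0$ and $\limsup\Psi(1/k,0)\le E_a(0)$. Hence any time $T'<T$ is reached, for large $k$, at a parameter bounded independently of $k$.

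A subsequence converges locally uniformly to an admissible curve $\gamma$ issued from the origin and reaching every time less than $T$. Both $\Psi$ and the length are lower semicontinuous. Therefore
\begin{equation}\label{limit}
\Psi(\gamma(\theta_2))+\int_{\theta_1}^{\theta_2}\mL(\gamma')\le\Psi(\gamma(\theta_1))
\end{equation}
whenever $\theta_1<\theta_2$, $t(\theta_2)>0$, and either $\theta_1=0$ or $t(\theta_1)$ is a positive time outside the countable set of Lemma~\ref{potential}.

For $t>0$, let $(t,x(t))$ be the last point of $\gamma$ at time $t$, and set $x(0)=0$. Then $x(t)-vt$ is non-increasing, and the integral of $\mL(\gamma')$ up to that point is $c_1a\Lambda(t)$. Thus \eqref{limit} gives \eqref{contraction}. In the bounded case, $-M\le x'\le v$.

\medskip\noindent{\bf Step 2: the estimates.}
A curve is at least as long as its chord, so
$$\sqrt{t^2+|x(t)-\sigma t|^2}\le t+\Lambda(t),\qquad\Lambda(t)\le E_0/(c_1a).$$
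Hence $|x(t)-\sigma t|\le\sqrt{2t\Lambda(t)}+\Lambda(t)\le C(\sqrt{tE_0}+E_0)$. As in Lemma~\ref{ball}, $\eta_L\le C(1+\eta_R)$ and $\eta_R\le C(1+\eta_L)$ on $\mU$. Using this between $x(t)$ and $\sigma t$, we bound the integral in \eqref{universal} by $C(E_a(t)+|x(t)-\sigma t|)$.

\medskip\noindent{\bf Step 3: necessity of (H).}
We use piecewise smooth test solutions, as in \cite{KV}. We may decrease $c_1$ so that $c_1<\eta_R(U_L)$. Put $k=\eta_L-a\eta_R$.

Let $U,V\in\mV$ and $s$ satisfy \eqref{RH}, where we allow $U=V$. Take an initial value in $\mV$ which is smooth away from $0$ and equals $U$ on $(-1,0)$, $V$ on $(0,1)$, and $S$ for $|x|>2$. For a short time there is a solution which is classical off the line $x=st$, and equals $U$ and $V$ on its two sides in $|x|<1/2$. For small $t$, with $s'=x(t)/t$, \eqref{contraction} gives
$$\mD(U,V;(1,s))+(s'-s)_+k(V)-(s-s')_+k(U)+c_1a\,\omega(s'-\sigma)\le0 .$$
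If $k(U)\le-c_1a\,\omega'(s-\sigma)\le k(V)$, the left-hand side is smallest at $s'=s$. In that case
\begin{equation}\label{nec}
af_R(V,s)\le f_L(U,s)-c_1a\,\omega(s-\sigma).
\end{equation}

Take $s=\lambda$ and $U=V=U_L+\tau r$, where $r$ is a unit eigenvector of $A'(U_L)$ for $\lambda$. Since $k(U_L)<-c_1a$, there is $\tau=O(\sqrt a)$ with $k(U)=-c_1a\,\omega'(\lambda-\sigma)$. We have $f_L(U,\lambda)=o(\tau^2)$. Dividing \eqref{nec} by $a$ and letting $a\to0$ gives (Ha).

Now take $v$ and $B_0$ from Lemma~\ref{ball}. We choose $B_0$ so small that every discontinuity with both states in $B_0$ has speed at least $v$. This is possible because such a speed is an eigenvalue of an average of $A'$ over a segment in $B_0$. Fix $a$ such that $k\ge c_1a$ outside $B_0$, and a neighborhood $B\subset B_0$ of $U_L$ on which $k\le-c_1a$.

Let $(U,V,s)$ be as in (Hb). If $V\in B_0$, then $v\le s<\lambda$ and $f_R(V,s)\le-\beta$. Otherwise \eqref{nec} holds, and $f_L(U,s)\le C(1+\omega(s-\sigma))|U-U_L|^2$. After shrinking $B$, we obtain (Hb) in both cases.\qed

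\section{Proof of Theorem \ref{sharp}}

Near $(U_L,U_R,\sigma)$, the Rankine--Hugoniot relation defines the right state as a smooth function $V(U,s)$. These discontinuities are entropic, since $\E_0>0$. We have $\partial_sV(U_L,\sigma)=(A'(U_R)-\sigma)^{-1}[U]$, and the Hessian of $f_R(\cdot,\sigma)$ at $U_R$ is $H(A'-\sigma)$. So $g(U,s)=f_R(V(U,s),s)$ satisfies
\begin{equation}\label{kappa}
g=0,\qquad\nabla g=0,\qquad\partial_s^2g=\kappa\qquad\text{at }(U_L,\sigma).
\end{equation}

Suppose that $\kappa<0$. This is an open condition in $C^1$, and it gives $g\le C|U-U_L|^2$ near $(U_L,\sigma)$. For a $\delta$-close solution, the traces along $X$ are near $U_L$ and $U_R$, so $X'$ is near $\sigma$. Since $f_L(U,s)\ge\beta|U-U_L|^2$ there, $\mD(U_-,U_+;(1,X'))\le0$ for small $a$. Lemma~\ref{derivative} does not use (H), and it shows that $\Psi(t,X(t))=0$ if $U_0=S$. Hence $U=S(x-X(t))$ and $X'=\sigma$. This proves (i). The rest of the section proves (ii).

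\subsection{Choice of the flux}

When the eigenvalues are simple, take smooth eigenvectors $r_k(U)$ with $Hr_j\cdot r_k=\delta_{jk}$. Set
$$c_{ik}=Hr_i\cdot A''(r_k,r_k),\qquad Q_k=(A''(r_k,r_k),1,\lambda_k)\in\R^{n+2}.$$
Note that $c_{ii}=\nabla\lambda_i\cdot r_i$. With all quantities evaluated at $U_R$, define
$$N_i=\Big\{p\in\R^n:\sum_kc_{ik}p_k=\sum_k(\lambda_k-\lambda_i)p_k=0\Big\},\qquad\xi_i(p)=\sum_{j\ne i}\frac{\sum_kc_{jk}p_k}{\lambda_i-\lambda_j}\,r_j,$$
$$T_ip=\big(A''(r_i,\xi_i(p)),0,0\big)+\sum_kp_k\,DQ_k\,r_i .$$
We denote by $\delta_i$ the $i$-th basis vector of $\R^n$. We call the flux \emph{flexible} if the following hold.
\begin{itemize}
\item[(F1)] The $Q_k$ are independent, and $\dim N_i=n-2$ for every $i$.
\item[(F2)] There is $\bar e\in(0,\infty)^n$ with $\sum_k(\lambda_k-\sigma)\bar e_k=0$ such that, for each $\zeta\ne0$ with $\zeta\cdot\bar e\ge0$, some index $i$ has $\zeta_i>0$ and $\zeta\notin N_i^\perp$.
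\item[(F3)] The $Q_k$ and the spaces $T_iN_i$ together span $\R^{n+2}$.
\end{itemize}

\begin{lemm}\label{dense}
If $\kappa\ge0$, there are flexible perturbations, arbitrarily close to $A$ in $C^1$, for which $\kappa>0$, the Lopatinski condition holds, and $c_{ii}\ne0$ for all $i$.
\end{lemm}
\begin{proof}
Let $w=\nabla\eta(U)$ and $w_R=\nabla\eta(U_R)$. Let $\phi$ be smooth, supported near $w_R$, and vanishing with its gradient at $w_R$. Then $A+\nabla\phi(w)$ is a perturbation, with entropy flux $G+w\cdot\nabla\phi-\phi$.

A cut-off quadratic form changes $HA'(U_R)$ by any small symmetric matrix. Subtracting a small multiple of $H$ increases $\kappa$ strictly. Simple eigenvalues and the Lopatinski condition $Hr_1\cdot[U]\ne0$ are dense properties. So we can arrange all three.

Next take $\phi=\chi((w-w_R)/\delta)\,\varphi(w-w_R)$, where $\chi$ is a cutoff equal to $1$ near $0$ and the polynomial $\varphi$ has only terms of degree $3$ and $4$. This changes the flux by $O(\delta)$ in $C^1$ and leaves $A'(U_R)$ unchanged. It adds $D^3\varphi(0)(Hr_i,Hr_k,Hr_k)$ to $c_{ik}$, so the matrix $(c_{ik})$ can be prescribed.

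Choose it to be the matrix of a cyclic permutation. Then the $Q_k$ are independent. Each row has one nonzero entry, while $(\lambda_k-\lambda_i)_k$ has $n-1\ge2$ nonzero entries. This gives (F1). Since $c_{ii}=0$, we have $\delta_i\in N_i$. So (F2) holds for any positive $\bar e$ satisfying the linear constraint, and such an $\bar e$ exists because $\lambda_1<\sigma<\lambda_n$.

The quartic part of $\varphi$ adds
$$\Big(\sum_kD^4\varphi(Hr_k,Hr_i,Hr_i,Hr_i)\,r_k,\,0,\,0\Big)$$
to $T_i\delta_i$. For $i=1,2$ these are two arbitrary vectors of $\R^n\times\{0\}$. That space and the $Q_k$ span $\R^{n+2}$, so we can arrange (F3). Finally, (F1)--(F3) are open conditions on $\varphi$; for (F2) this follows from the compactness of the unit hemisphere. A small further change makes every $c_{ii}$ nonzero.
\end{proof}

From now on, $A$ is such a flux.

\subsection{Continuous solutions}

Every $z=(z^0,z^1)\in\R^{n+1}\times\R^{n+1}$ near $P(U_R)$ can be written uniquely as
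$$z^0=(U,\ \eta(U)+d_0),\qquad z^1=(A(U)+R,\ G(U)+\nabla\eta(U)\cdot R+d_1).$$
Fix a plane $\Pi\subset\R^{n+2}$ complementary to the span of the $Q_k(U_R)$, and let $\pi$ be the associated projection onto $\Pi$. Decompose the defect $d=(R,d_0,d_1)$ as
\begin{equation}\label{coord}
d=\sum_ke_kQ_k(U)+m,\qquad e\in\R^n,\ m\in\Pi .
\end{equation}
Then $(U,e,m)$ are smooth coordinates, and we write $U_z$ for the first one. We have $z=P(U_z)$ exactly when $e=0$ and $m=0$. For $h>0$ let
$$\Theta(z,h)=\Big|\frac e{h^2}-\bar e\Big|^2+\Big|\frac m{bh^3}\Big|^2-\varrho^2,$$
where $\varrho,b>0$ are chosen below.

Let $Z_s=\{z:z^1=sz^0\}$. A function $\Theta$ of $z$ is \emph{reducible} at a point if there are $s\in\R$ and $X,X'\in Z_s$ such that, at this point,
$$D\Theta(X)=0,\qquad D^2\Theta(X,X)<0,\qquad D\Theta(X')\ne0 .$$

\begin{lemm}\label{reducible}
There are $\varrho,b,\eps_1>0$ with the following property. Let $h(U)$ be smooth and positive. Then $z\mapsto\Theta(z,h(U_z))$ is reducible at every point where
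$$\Theta=0,\qquad\partial_h\Theta\le0,\qquad|U_z-U_R|+h+|\nabla h|+h|D^2h|\le\eps_1 .$$
\end{lemm}
\begin{proof}
{\bf Step 1: the limit $\eps_1\to0$.}
Fix $\varrho$, $b$ and $i$, and take $s=\lambda_i(U_z)$. Dots denote derivatives at $z$ along the straight line with velocity $X$. We describe $X$ by the coordinates $(u,\xi,p,\mu)$ defined by
$$\dot U=hu\,r_i+h^2\xi,\quad Hr_i\cdot\xi=0,\qquad\dot e=h^2p,\qquad\dot m=bh^3\mu .$$
The condition $X\in Z_s$ reads
$$\dot R=(s-A')\dot U,\qquad\dot d_1-s\dot d_0+H\dot U\cdot R=0 .$$
We have $d=O(h^2)$ and $\dot d=h^2\sum p_kQ_k+O(h^3)$. After division by $h^2$, these $n+1$ linear equations converge, as $\eps_1\to0$, to a system equivalent to $p\in N_i$, $\xi=\xi_i(p)$. By (F1) the limit system has full rank. Hence each of its solutions is approximated by vectors $X\in Z_s$, uniformly on bounded sets.

Since $\ddot z=0$, for $X\in Z_s$ we have
$$\ddot d=-\big(A''(\dot U,\dot U),\ H\dot U\cdot\dot U,\ H\dot U\cdot(2s-A')\dot U+D^3\eta(\dot U,\dot U,R)\big).$$
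By the orthogonality of the eigenvectors, this gives
$$\ddot d=-h^2u^2Q_i(U_z)-2h^3u\,(A''(r_i,\xi),0,0)+O(h^4).$$
On the other hand, differentiating \eqref{coord} gives
$$\ddot d=\sum_k\ddot e_kQ_k(U_z)+\ddot m+2h^3u\sum_kp_k\,DQ_k\,r_i+O(h^4).$$
Comparing the two, we find $\ddot e/h^2=-u^2\delta_i+o(1)$ and $\ddot m/h^3=-2u\,\pi T_ip+o(1)$. Also $\dot h/h$ and $\ddot h/h$ are $O(\eps_1)$. With $\zeta=e/h^2-\bar e$ and $\hat m=m/(bh^3)$, we conclude that
\begin{equation}\label{model}
\begin{aligned}
\tfrac12\dot\Theta&=\zeta\cdot p+\hat m\cdot\mu+o(1),\\
\tfrac12\ddot\Theta&=|p|^2+|\mu|^2-u^2\zeta_i-\tfrac{2u}b\,\hat m\cdot\pi T_ip+o(1).
\end{aligned}
\end{equation}
The conditions $\Theta=0$ and $\partial_h\Theta\le0$ imply
$$|\zeta|^2+|\hat m|^2=\varrho^2,\qquad2\zeta\cdot\bar e\ge-3\varrho^2 .$$
This set of $(\zeta,\hat m)$ is compact. It therefore suffices to find, at each of its points, an index $i$ and vectors $X,X'$ for the limit forms in \eqref{model}. We write them as $(u,p,\mu)\in\R\times N_i\times\Pi$. The $o(1)$ error in $D\Theta(X)$ is then removed by adding a small multiple of $X'$ to $X$.

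\medskip\noindent{\bf Step 2: choice of the directions.}
By compactness, we can fix $\varrho<1$ so that the conclusion of (F2) holds for all $\zeta\neq0$ with $\zeta\cdot\bar e\ge-2\varrho|\zeta|$.

If $|\hat m|\le\varrho/2$, then $|\zeta|\ge\sqrt3\varrho/2$, so $\zeta$ satisfies this inequality. Take $i$ from (F2), $X=(1,0,0)$, and $X'=(0,p,0)$ with $\zeta\cdot p\ne0$.

If $|\hat m|\ge\varrho/2$, (F3) provides $i$ and a unit vector $p\in N_i$ with $\hat m\cdot\pi T_ip\ge c\varrho$, where $c>0$ depends only on the flux. Take $X'=(0,0,\hat m)$ and $X=(1,p,\mu)$ with $\mu=-(\zeta\cdot p)\hat m/|\hat m|^2$. Then $|\mu|\le2$, the first form in \eqref{model} vanishes on $X$, and the second is at most $6-2c\varrho/b$. We fix $b$ so that this is negative.
\end{proof}

A field $z(t,x)$ is \emph{conservative} if $\dt z^0+\dx z^1=0$.

\begin{prop}\label{hprinciple}
There are $\eps_2,C_0>0$ with the following property. Let $\Omega\subset\R^2$ be open. Let $z$ be a smooth conservative field and $h>0$ a smooth function on $\Omega$, with $\Theta(z,h)<0$ and $|U_z-U_R|+h\le\eps_2$. Then there is a continuous $U$ on $\Omega$ such that $P(U)$ is conservative and $|U-U_z|\le C_0h$.
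\end{prop}
\begin{proof}
{\bf Step 1: one stage.}
Let $\tilde h$ be smooth, with $h/2\le\tilde h\le h$, and $\tilde h=h$ outside a compact subset $K$ of an open set $\Omega'\subset\Omega$. We construct a smooth conservative $\tilde z$, equal to $z$ outside $\Omega'$, with
$$\Theta(\tilde z,\tilde h)<0,\qquad|U_{\tilde z}-U_z|\le2Lh ,$$
where $L$ is a fixed large constant. Take a smooth $\psi$ supported in the unit ball, with $0\le\psi\le\psi(0)=1$. For $y\in\Omega$ and $0\le\tau\le1$, set
$$h_\tau(y,U)=\tilde h+(1-\tau)(h-\tilde h)\,\psi\Big(\frac{U-U_{z(y)}}{Lh(y)}\Big),\qquad\Theta_\tau(y,z')=\Theta(z',h_\tau(y,U_{z'})).$$
Then $\Theta_0(y,z(y))<0$, and we want to reach $\Theta_1<0$.

Let $\Sigma$ be the compact set of $(\tau,y,z')$ with $y\in K$, $|U_{z'}-U_{z(y)}|\le Lh(y)$, $\Theta_\tau=0$ and $\partial_h\Theta\le0$. For $L$ large and then $\eps_2$ small, Lemma~\ref{reducible} shows that $\Theta_\tau(y,\cdot)$ is reducible at each point of $\Sigma$. So we can cover $\Sigma$ by finitely many relatively open sets $O_j'\Subset O_j$, with speeds $s_j$ and smooth maps $X_j,X_j':O_j\to Z_{s_j}$ such that
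$$D\Theta_\tau(X_j)=0,\qquad D^2\Theta_\tau(X_j,X_j)=-4,\qquad D\Theta_\tau(X_j')=1 .$$
We take the $O_j$ inside $\{y\in\Omega',\ |U_{z'}-U_{z(y)}|<2Lh(y)\}$.

Suppose that a smooth conservative field $z'$ satisfies $\Theta_\tau<0$. We pass from $\tau$ to $\tau+\Delta$, with $\Delta>0$ independent of $z'$ and $\tau$. The set $K'=\{y:\Theta_{\tau+\Delta}(y,z'(y))\ge0\}$ is a compact subset of $K$. For $y\in K'$, the function $h_\tau(y,U_{z'(y)})$ is strictly decreasing in $\tau$. So the first zero $\tau'\in(\tau,\tau+\Delta]$ of $\Theta_{\tau'}(y,z'(y))$ gives a point of $\Sigma$. Hence $\Theta_{\tau+\Delta}\le C_1\Delta$ on $K'$, and for small $\Delta$ the open sets $\{y:(\tau+\Delta,y,z'(y))\in O_j'\}$ cover $K'$. Take smooth $\chi_j\in[0,1]$ with compact support in these sets and $\sum\chi_j^2\ge1$ on $K'$. Put $\alpha_j=2\sqrt{C_1\Delta}\,\chi_j$.

For each $j$ in turn, add $(\dx Y,-\dt Y)$ to the current field, where
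$$Y=-\frac1N\Big(\alpha_jX_j^0\cos\phi+\frac{\alpha_j^2}2(X_j')^0\sin2\phi\Big),\qquad\phi=N(x-s_jt).$$
Here $X_j,X_j'$ are evaluated at $\tau+\Delta$, $y$ and the current field. The increment is $\alpha_jX_j\sin\phi-\alpha_j^2X_j'\cos2\phi+O(1/N)$. It changes $\Theta_{\tau+\Delta}$ by
$$-\alpha_j^2\cos2\phi-2\alpha_j^2\sin^2\phi+O(\alpha_j^3)+O(1/N)=-\alpha_j^2+O(\alpha_j^3)+O(1/N).$$
We take each $N$ large. The total displacement is then $O(\sqrt\Delta)$. So for small $\Delta$, the points over the support of $\chi_j$ stay in a fixed compact subset of $O_j$, and the term $O(\alpha_j^3)$ is at most $\alpha_j^2/2$. The function $\Theta_{\tau+\Delta}(y,z'(y))-\frac12\sum\alpha_j^2$ is negative, and the $O(1/N)$ errors have compact support. The new field therefore satisfies $\Theta_{\tau+\Delta}<0$.

After finitely many steps we reach $\tau=1$. Every modified value ends in some $O_j$, which gives the bound on $U_{\tilde z}$.

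\medskip\noindent{\bf Step 2: iteration.}
Exhaust $\Omega$ by open sets $\Omega_k\Subset\Omega_{k+1}$. At stage $k$, take $\Omega'=\Omega_{k+1}$ and $h_{k+1}=h_k/2$ on $\Omega_k$. At a given point, the values $h_k$ of the stages which may modify it add up to at most $3h$. So $U_{z_k}$ stays within $6Lh$ of $U_z$, and Step 1 remains applicable if $\eps_2$ is small. Moreover $U_{z_k}$ converges locally uniformly to some $U$. The defects are $O(h_k^2)$, so $z_k\to P(U)$ locally uniformly.
\end{proof}

\subsection{The oscillating shock}

We choose the parameters $\tau_0$, $\eps$, $N$, $\delta'$ in this order. Let $J(U,s)=(A(U)-sU,\ G(U)-s\eta(U))$. Let $\ell$ be the linear form on $\R^n\times\R$ given by $\ell(\xi,\xi')=\xi'-\nabla\eta(U_R)\cdot\xi$. Then $\ell(J(U,s)-J(U_R,s))=f_R(U,s)$.

\medskip\noindent{\bf Step 1: creating a defect at constant flux.}
For $(W,s)$ near $(U_R,\sigma)$ and small $\tau\ge0$, we look for $z\in P(W)+Z_s$ with $m=0$ and $e=\tau(\bar e+p\delta_n)$, $p\in\R$. The condition is $z^1-sz^0=J(W,s)$. Its first $n$ components determine $U_z=W+O(\tau)$ smoothly, since $A'-s$ is invertible. Because $\nabla(G-s\eta)=\nabla\eta\,(A'-s)$, the last component becomes
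$$\tau\Big(\sum_k(\lambda_k(W)-s)\bar e_k+p(\lambda_n(W)-s)+O(\tau)\Big)=0 .$$
We divide by $\tau$ and solve for small $p$, using (F2). This gives a smooth map $\Gamma(W,s,\tau)\in P(W)+Z_s$, $0\le\tau\le\tau_0$, with $\Gamma(W,s,0)=P(W)$ and $\Theta(\Gamma,\sqrt\tau)\le-\varrho^2/2$. The coordinates $(e,m)$ are Lipschitz, so for some $c_0>0$ and all $0<\tau\le\tau_0$,
\begin{equation}\label{room}
|z-\Gamma(W,s,\tau)|\le c_0\tau^{3/2}\quad\Longrightarrow\quad\Theta(z,\sqrt\tau)<0 .
\end{equation}
Fix $\tau_0$ with $\sqrt{\tau_0}$ much smaller than $\delta$ and $\eps_2$. Write $\Gamma(W,s,\tau_0)=P(W)+(\Xi,s\Xi)$, with $\Xi=\Xi(W,s)$. Then $\ell(\Xi(U_R,\sigma))=\eta_R(U_\Gamma)+\sum e_k>0$.

\medskip\noindent{\bf Step 2: the averaged pattern.}
By Lax's theory \cite{Lax}, the left states joined to $U_R$ by weak entropic waves of the families $2,\dots,n$ form a $C^2$ family $W(\beta_2,\dots,\beta_n)$, with $W(0)=U_R$ and $\partial_{\beta_k}W(0)=r_k$. Write $V(s)=V(U_L,s)$. With $\langle\cdot\rangle$ the mean over a period in $\theta$, we solve
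\begin{equation}\label{fan}
J(W(\beta),s_0)+\vartheta\,\Xi(W(\beta),s_0+\vartheta)=\langle J(V(s),s)\rangle,\qquad s=s_0+\eps\cos\theta,
\end{equation}
for $(\beta,s_0,\vartheta)$. For $\eps=0$, $(0,\sigma,0)$ is a solution. Applying $\ell$ to \eqref{fan} gives
\begin{equation}\label{budget}
f_R(W,s_0)+\vartheta\,\ell(\Xi)=\langle f_R(V(s),s)\rangle .
\end{equation}
So an element $(\dot\beta,\dot s_0,\dot\vartheta)$ of the kernel of the linearization has $\dot\vartheta=0$. The first $n$ equations then read $\sum_{k\ge2}(\lambda_k-\sigma)\dot\beta_kr_k=\dot s_0[U]$. By the Lopatinski condition the kernel is trivial.

The right-hand side of \eqref{fan} differs from its value at $\eps=0$ by $O(\eps^2)$. The implicit function theorem gives a solution within $O(\eps^2)$ of $(0,\sigma,0)$. By \eqref{budget} and \eqref{kappa},
$$\vartheta\,\ell(\Xi)=\kappa\eps^2/4+O(\eps^3).$$
Since $\kappa>0$, we have $\vartheta>0$ for small $\eps>0$. Set $s_1=s_0+\vartheta$ and $z_1=\Gamma(W,s_1,\tau_0)$. The left-hand side of \eqref{fan} equals $z_1^1-s_0z_1^0$.

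\medskip\noindent{\bf Step 3: the front.}
Let $s(t)=s_0+\eps\cos(N\log t)$ and $X(t)=\int_0^ts$. The function
$$j(t)=z_1^1-s(t)z_1^0-J(V(s(t)),s(t))$$
is periodic in $N\log t$, has mean zero in that variable by \eqref{fan}, and is $O(\eps)$. Integration by parts gives $\int_0^tj=O(\eps t/N)$ and $X(t)=s_0t+O(\eps t/N)$. For $N$ large, define on $\Omega=\{t>0,\ X(t)<x<s_1t\}$
$$Y=\frac{s_1t-x}{s_1t-X(t)}\int_0^tj,\qquad z_2=z_1+(\dx Y,-\dt Y).$$
The field $z_2$ is conservative, with $z_2=z_1+O(\eps)$ and $|\nabla z_2|\le C_N/t$. By construction, $z_2\in P(V(s(t)))+Z_{s(t)}$ on $x=X(t)$, and $z_2\in P(W)+Z_{s_1}$ on $x=s_1t$.

\medskip\noindent{\bf Step 4: removing the defect on the boundary.}
Let $\varsigma=(x-X(t))/(\delta't)$. Choose a non-decreasing $\tau(\varsigma)$, smooth for $\varsigma>0$, equal to $\tau_0\varsigma^{2/3}$ near $0$ and to $\tau_0$ for $\varsigma\ge1$. With $s=s(t)$, $V=V(s(t))$ and $\tau=\tau(\varsigma)$, set
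$$\hat\Gamma(t,\varsigma)=\Gamma(V,s,\tau)+(\tau/\tau_0)^2\big[z_2(t,X(t))-\Gamma(V,s,\tau_0)\big].$$
The bracket lies in $Z_s$ and is $O(\eps)$. So $|\hat\Gamma-\Gamma(V,s,\tau)|\le c_0\tau^{3/2}/2$ for small $\eps$. We can write $\hat\Gamma-z_2(t,X(t))=(q,sq)$, where $q(t,\varsigma)$ vanishes for $\varsigma\ge1$ and $|q|+t|\dt q|\le C_N$.

Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$\hat Y=\chi(\sqrt{\delta'}\,\varsigma)\,\delta't\int_0^\varsigma q(t,\varsigma')\,d\varsigma',\qquad z_3=z_2+(\dx\hat Y,-\dt\hat Y).$$
Since $\dx\varsigma=1/(\delta't)$ and $\dt\varsigma=-s/(\delta't)-\varsigma/t$, we find
$$z_3=\hat\Gamma+O(\delta'\varsigma)\quad(\varsigma\le1),\qquad z_3=z_2+O(\sqrt{\delta'})\quad(\varsigma\ge1),$$
with constants independent of $t$ and $\delta'$. For $\varsigma\le1$ we have $\varsigma\le C(\tau/\tau_0)^{3/2}$. So for small $\delta'$, \eqref{room} gives $\Theta(z_3,h)<0$ with $h=\sqrt\tau$.

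This correction is supported in $x-X(t)\le2\sqrt{\delta'}\,t$. We make the mirror-image correction near $x=s_1t$, with $(W,s_1)$ in place of $(V,s)$. We obtain a smooth conservative field $z$ and a smooth $h\in(0,\sqrt{\tau_0}]$ on $\Omega$ with $\Theta(z,h)<0$. At the two boundary curves, $h$ tends to $0$, and $U_z$ tends to $V(s(t))$ and to $W$ respectively.

\medskip\noindent{\bf Step 5: conclusion.}
Proposition~\ref{hprinciple} gives a continuous solution $U$ on $\Omega$ which conserves the entropy. Since $|U-U_z|\le C_0h$, it is continuous up to the boundary for $t>0$, with boundary values $V(s(t))$ and $W$. Extend it by $U_L$ for $x<X(t)$. For $x>s_1t$, extend it by the Lax solution joining $W$ to $U_R$, whose waves are faster than $s_1$.

The jump across $x=X(t)$ is the entropic discontinuity $(U_L,V(s(t)),s(t))$, and there is no jump across $x=s_1t$. The function $U$ is bounded and equals $S$ outside a cone $|x|\le Ct$. It is therefore a solution with initial value $S$. It is $\delta$-close when $\tau_0$ and $\eps$ are small. Each $U(t,\cdot)$ is piecewise continuous, so the strong trace property follows by dominated convergence. Finally, the oscillation of $X'$ is $2\eps$, so different values of $\eps$ give different solutions.\qed

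\end{document}
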